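\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{bbm,url}
\usepackage[T1]{fontenc}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\myS}{\mathrm{S}}
\newcommand{\myT}{\mathrm{T}}
\newcommand{\SQ}{\mathrm{S}_{\alpha,\theta}^{\mathrm{Q}}}
\newcommand{\SE}{\mathrm{S}_{\alpha,\theta}^{\mathrm{E}}}
\newcommand{\CQ}{\mathcal{S}_{\alpha}^{\mathrm{Q}}}
\newcommand{\CE}{\mathcal{S}_{\alpha}^{\mathrm{E}}}
\newcommand{\done}{\hfill $\Box$}

\begin{document}

\begin{center}
{\LARGE \bf Of Hinges and Subgradients: \\[1mm]
A Short Proof of the Mixture Representations for Quantile and
Expectile Scores \par}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ehm, Gneiting, Jordan and Kr\"uger showed that the consistent scoring
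functions for a quantile or an expectile are mixtures of elementary
scores, with a unique mixing measure.  The expectile case, which
contains the mean, is the substantial one.  Its usual proofs write a
convex function as the integral of its derivative and then apply
Stieltjes integration by parts or Fubini's theorem.

We give a proof that takes neither step.  The quantile representation
states that the two sides of the expectile representation have the
same subgradient, and a telescoping sum shows that they are then
equal.  Existence and uniqueness of the mixing measure come out as the
two directions of one equivalence.  As a supplement, we derive the
representations from consistency on two-point distributions, without
differentiability assumptions.
\end{abstract}

\section{Introduction}  \label{sec:introduction}

A forecaster who is asked for a mean, a quantile or an expectile
should be judged by a scoring function that rewards the honest answer.
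Such scoring functions are called consistent (Gneiting 2011).  There
are many of them, and they need not agree on which of two forecasters
is better.  For the mean, they are essentially the Bregman functions
\begin{equation}  \label{eq:Bregman}
\Phi(x,y) = \phi(y) - \phi(x) - \phi'(x)(y-x),
\end{equation}
where $x$ is the forecast, $y$ is the outcome, and $\phi$ is convex
with subgradient $\phi'$ (Savage 1971).

The main theorem of Ehm et al.~(2016) reduces this class, and its
counterparts for all quantiles and expectiles, to mixtures over a
single threshold $\theta$.  For the mean it reads
\begin{equation}  \label{eq:key}
\Phi(x,y) = \int \Phi_\theta(x,y) \, \dd\phi'(\theta),
\end{equation}
where $\Phi_\theta$ is the Bregman function of the hinge $t \mapsto
(t-\theta)_+ = \max(t-\theta,0)$.  The theorem extends a result for
binary outcomes due to Schervish (1989), and it underlies the
comparison of forecasts by Murphy diagrams.  Taggart (2022) obtained a
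version for Huber functionals, and Jordan et al.~(2022) work with
elementary scores for general identifiable functionals.

As a statement about convex functions, (\ref{eq:key}) is a Taylor
formula with a Stieltjes remainder; see Liese and Vajda (2006) and
Reid and Williamson (2011).  The simplest proofs known to us evaluate
the remainder.  They start from $\phi(y) - \phi(x) = \int_x^y
\phi'(t) \, \dd t$ and then either integrate by parts, as Ehm et al.\
do, or interchange two integrals.

This evaluation can be skipped.  Fix $x$ and regard both sides of
(\ref{eq:key}) as functions of $y$.  They vanish at $y = x$, and their
subgradients are the two sides of
\begin{equation}  \label{eq:key.sub}
\phi'(y) - \phi'(x)
= \int \left( \one(\theta < y) - \one(\theta < x) \right) \dd\phi'(\theta),
\end{equation}
where $\one$ denotes an indicator.  Equation (\ref{eq:key.sub}) is the
definition of the measure $\dd\phi'$, and up to a factor it is also
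the quantile case of the theorem.  Since a subgradient determines a
function up to a constant, (\ref{eq:key}) follows.

Section \ref{sec:theory} states the results, and Section
\ref{sec:discussion} compares the argument with earlier ones.  The
proofs are in the Appendix.  Parts A1 and A2 there contain the entire
proof of the main theorem.

\section{Scoring functions for quantiles and expectiles}  \label{sec:theory}

We fix a level $\alpha \in (0,1)$ and adopt the notation of Ehm et
al.~(2016).

\subsection{Consistency and subgradients}  \label{subsec:consistent}

A {\em scoring function}\/ is a map $\myS : \real^2 \to [0,\infty)$
that vanishes on the diagonal.  It is {\em consistent}\/ for a
possibly set-valued functional $\myT$ on a class $\cF$ of
distributions if $\E_F \, \myS(t,Y) \leq \E_F \, \myS(x,Y)$ whenever
$F \in \cF$, $t \in \myT(F)$ and $x \in \real$.  The {\em
$\alpha$-quantiles}\/ of $F$ are the numbers $t$ with $F(t-) \leq
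\alpha \leq F(t)$.  If $F$ has a finite mean, its {\em
$\alpha$-expectile}\/ is the unique $t$ with $(1-\alpha) \, \E_F
(t-Y)_+ = \alpha \, \E_F (Y-t)_+$.

A function $g$ is a {\em subgradient}\/ of $f : \real \to \real$ if
\begin{equation}  \label{eq:sub}
f(t) - f(s) \geq (t-s) \, g(s) \qquad (s, t \in \real).
\end{equation}
In that case $f$ is convex and $g$ is non-decreasing.  We write $\cI$
for the non-decreasing left-continuous functions on $\real$, and $\cC$
for the functions $\phi$ with a subgradient $\phi' \in \cI$.  The next
lemma is classical (Rockafellar 1970, Section 24).  It is our only
tool, and we prove it in full.

\medskip \noindent {\bf Lemma 1.}
{\em Let\/ $f_1$ and\/ $f_2$ have subgradients\/ $g_1, g_2 \in \cI$.
Then\/ $g_j$ is the left-hand derivative of\/ $f_j$, and\/ $f_1 - f_2$
is constant if and only if\/ $g_1 = g_2$.}

\medskip
Measures are nonnegative Borel measures on $\real$.  A measure $H$
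that is finite on bounded sets is identified with a function $H \in
\cI$, unique up to an additive constant, through $H([a,b)) = H(b) -
H(a)$.  Every $g \in \cI$ arises in this way, from its
Lebesgue--Stieltjes measure $\dd g$.

\subsection{Mixture representations}  \label{subsec:mixture}

The class $\CQ$ consists of the scoring functions
\begin{equation}  \label{eq:qsf}
\myS(x,y) = \left( \one(y < x) - \alpha \right) \left( g(x) - g(y) \right)
\end{equation}
with $g \in \cI$, and the class $\CE$ of the scoring functions
\begin{equation}  \label{eq:esf}
\myS(x,y) = |\one(y < x) - \alpha| \; \Phi(x,y)
\end{equation}
with $\Phi$ as in (\ref{eq:Bregman}) and $\phi \in \cC$.  The {\em
elementary scores}\/ belong to the step $g(t) = \one(\theta < t)$ and
the hinge $\phi(t) = (t-\theta)_+$, so that
\begin{align*}
\SQ(x,y) & = \left( \one(y < x) - \alpha \right)
             \left( \one(\theta < x) - \one(\theta < y) \right), \\
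\SE(x,y) & = |\one(y < x) - \alpha| \; \Phi_\theta(x,y),
\end{align*}
where $\Phi_\theta(x,y) = (y-\theta)_+ - (x-\theta)_+ - (y-x) \,
\one(\theta < x)$.  Thus $\SQ(x,y)$ equals $1-\alpha$ if $y \leq
\theta < x$, equals $\alpha$ if $x \leq \theta < y$, and vanishes
otherwise, while $\SE(x,y) = |y-\theta| \, \SQ(x,y)$.  For fixed $x$
and $y$, both are bounded in $\theta$ and have bounded support.

The following is the main theorem of Ehm et al.~(2016).

\medskip \noindent {\bf Theorem 1a (quantiles).}
{\em Let\/ $\myS \in \CQ$ be given by\/ (\ref{eq:qsf}).  Exactly one
measure\/ $H$ satisfies
\begin{equation}  \label{eq:mr4q}
\myS(x,y) = \int_{-\infty}^{+\infty} \SQ(x,y) \, \dd H(\theta)
\qquad (x, y \in \real),
\end{equation}
namely\/ $\dd H = \dd g$.  For\/ $x > y$, its increments are\/ $H(x) -
H(y) = \myS(x,y)/(1-\alpha)$.}

\medskip \noindent {\bf Theorem 1b (expectiles).}
{\em Let\/ $\myS \in \CE$ be given by\/ (\ref{eq:esf}).  Exactly one
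measure\/ $H$ satisfies
\begin{equation}  \label{eq:mr4e}
\myS(x,y) = \int_{-\infty}^{+\infty} \SE(x,y) \, \dd H(\theta)
\qquad (x, y \in \real),
\end{equation}
namely\/ $\dd H = \dd\phi'$.  For\/ $x > y$, its increments are\/
$H(x) - H(y) = - \partial_2 \myS(x,y)/(1-\alpha)$, where\/
$\partial_2$ is the left-hand derivative in\/ $y$.}

\medskip
The arXiv version of Ehm et al.\ prints the last formula without the
minus sign.  With the usual meaning of a left-hand derivative the sign
is needed: for $\phi(t) = t^2$ and $x > y$ we have $H(x) - H(y) =
2(x-y)$, but $\partial_2 \myS(x,y) = -2(1-\alpha)(x-y)$.

\subsection{From consistency to mixtures}  \label{subsec:direct}

Theorems 1a and 1b concern the classes defined by (\ref{eq:qsf}) and
(\ref{eq:esf}).  To read them as results on all consistent scoring
functions, Ehm et al.\ appeal to the characterizations of Savage
(1971), Thomson (1979) and Gneiting (2011).  So that this reading does
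not rest on a citation either, we prove what it requires.  Nothing in
this section is used for Theorems 1a and 1b.  Let $\cF^{*}$ be the
class of distributions supported on at most two points.

\medskip \noindent {\bf Theorem 2a (quantiles).}
{\em If a scoring function is left-continuous in\/ $x$ and consistent
for the\/ $\alpha$-quantile on\/ $\cF^{*}$, then it belongs to\/ $\CQ$
and has the representation\/ (\ref{eq:mr4q}).}

\medskip \noindent {\bf Theorem 2b (expectiles).}
{\em If a scoring function is left-continuous in\/ $x$ and consistent
for the\/ $\alpha$-expectile on\/ $\cF^{*}$, then it belongs to\/
$\CE$ and has the representation\/ (\ref{eq:mr4e}).}

\medskip
We claim no novelty for Theorem 2a; see Schervish et al.~(2012) and
Grant and Gneiting (2013).  Theorem 2b dispenses with the continuous
differentiability off the diagonal that is assumed by Gneiting (2011).
Its proof applies Savage's (1971) supporting line argument to each
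pair of outcomes and patches the resulting measures together.

\section{Discussion}  \label{sec:discussion}

The earlier proofs of Theorem 1b are themselves short, so the saving
should be stated precisely.  The most compact of them is the
calculation
\[
\Phi(x,y) = \int_x^y \left( \phi'(t) - \phi'(x) \right) \dd t
= \int_x^y \! \int_{[x,t)} \dd\phi'(\theta) \, \dd t
= \int_{[x,y)} (y-\theta) \, \dd\phi'(\theta)
\]
for $x < y$, followed by its analogue for $x > y$ and an argument for
uniqueness.  The present proof differs from it, and from the version
by parts, in three respects.

\begin{itemize}

\item The first equality above is the fundamental theorem of calculus
  for nonsmooth convex functions.  We need only its corollary, Lemma
  1, whose direct proof involves no integral.

\item The last equality is Fubini's theorem, for which Ehm et al.\ use
  Stieltjes integration by parts.  This step disappears, and no other
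  theorem takes its place.  We integrate one inequality against $H$,
  using only linearity and monotonicity of the integral.

\item One equivalence gives existence and uniqueness, for both orders
  of $x$ and $y$.  Atoms of $H$ need no attention.

\end{itemize}

The ingredients have a long history.  Representations of convex
functions as mixtures of piecewise linear ones go back at least to
Blaschke and Pick (1916).  The nearest relative of our argument
identifies a convex function with such a mixture by comparing second
derivatives in the sense of distributions (Revuz and Yor 1999,
Appendix, \S 3).  The principle in Lemma 1 is also familiar from
payoff equivalence in auction theory (Myerson 1981).  For binary
outcomes, Pruss (2026) likewise builds a score by mixing and
identifies it through a uniqueness lemma, using Tonelli's theorem and
the absolute continuity of convex functions.  What we add is the
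observation that, at the level of subgradients, the comparison to be
made is the quantile identity itself.  Our proof of Theorem 1a is in
substance that of Ehm et al., which leaves nothing to remove.

\section*{References}

\begin{list}{}{\itemsep 1mm \parsep 0mm \itemindent -7mm \leftmargin 7mm}

\item Blaschke, W. and Pick, G.~(1916) Distanzsch\"atzungen im
Funktionenraum II. {\em Mathematische Annalen}, 77, 277--300.

\item Ehm, W., Gneiting, T., Jordan, A. and Kr\"uger, F.~(2016) Of
quantiles and expectiles: Consistent scoring functions, Choquet
representations and forecast rankings. {\em Journal of the Royal
Statistical Society Series B}, 78, 505--562. Preprint (2015),
\url{arXiv:1503.08195}.

\item Gneiting, T.~(2011) Making and evaluating point forecasts. {\em
Journal of the American Statistical Association}, 106, 746--762.

\item Grant, K. and Gneiting, T.~(2013) Consistent scoring functions
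for quantiles. {\em IMS Collections}, 9, 163--173.

\item Jordan, A.~I., M\"uhlemann, A. and Ziegel, J.~F.~(2022)
Characterizing the optimal solutions to the isotonic regression
problem for identifiable functionals. {\em Annals of the Institute of
Statistical Mathematics}, 74, 489--514.

\item Liese, F. and Vajda, I.~(2006) On divergences and informations
in statistics and information theory. {\em IEEE Transactions on
Information Theory}, 52, 4394--4412.

\item Myerson, R.~B.~(1981) Optimal auction design. {\em Mathematics
of Operations Research}, 6, 58--73.

\item Pruss, A.~R.~(2026) A simple integral representation of
single-event scoring rules. Preprint, \url{arXiv:2603.00750}.

\item Reid, M.~D. and Williamson, R.~C.~(2011) Information, divergence
and risk for binary experiments. {\em Journal of Machine Learning
Research}, 12, 731--817.

\item Revuz, D. and Yor, M.~(1999) {\em Continuous Martingales and
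Brownian Motion}, 3rd edn. Berlin: Springer.

\item Rockafellar, R.~T.~(1970) {\em Convex Analysis}. Princeton:
Princeton University Press.

\item Savage, L.~J.~(1971) Elicitation of personal probabilities and
expectations. {\em Journal of the American Statistical Association},
66, 783--801.

\item Schervish, M.~J.~(1989) A general method for comparing
probability assessors. {\em Annals of Statistics}, 17, 1856--1879.

\item Schervish, M.~J., Kadane, J.~B. and Seidenfeld, T.~(2012)
Characterization of proper and strictly proper scoring rules for
quantiles. Working paper, Carnegie Mellon University.

\item Taggart, R.~J.~(2022) Point forecasting and forecast evaluation
with generalized Huber loss. {\em Electronic Journal of Statistics},
16, 201--231.

\item Thomson, W.~(1979) Eliciting production possibilities from a
well-informed manager. {\em Journal of Economic Theory}, 20, 360--380.

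\end{list}

\section*{Appendix: Proofs}

\subsection*{A1 \: Proof of Lemma 1}

For $s < t$, two applications of (\ref{eq:sub}) give
\[
g_j(s) \leq \frac{f_j(t) - f_j(s)}{t-s} \leq g_j(t).
\]
Letting $s \uparrow t$ shows that $g_j$ is the left-hand derivative of
$f_j$, which also proves ``only if''.  If $g_1 = g_2 = g$, both
quotients lie in $[g(s),g(t)]$, so $d = f_1 - f_2$ satisfies $|d(t) -
d(s)| \leq (t-s)(g(t) - g(s))$.  Summing over $n$ equal parts of an
interval $[a,b]$, we get
\[
|d(b) - d(a)| \leq \frac{b-a}{n} \left( g(b) - g(a) \right)
\]
for every $n$.  Hence $d$ is constant.  \done

\subsection*{A2 \: Proof of Theorems 1a and 1b}

A measure satisfying (\ref{eq:mr4q}) or (\ref{eq:mr4e}) is finite on
every $[a,b)$, because for $(x,y) = (b,a-1)$ the integrand is at least
$1-\alpha$ there.  So let $H$ be any measure that is finite on bounded
sets.  By the definition of the function $H$,
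\begin{equation}  \label{eq:def}
\int \left( \one(\theta < y) - \one(\theta < x) \right) \dd H(\theta)
= H(y) - H(x) \qquad (x, y \in \real).
\end{equation}

\noindent {\em Quantiles.}  Multiplying (\ref{eq:def}) by the nonzero
factor $\alpha - \one(y < x)$ shows that (\ref{eq:mr4q}) holds if and
only if $H$ and $g$ have the same increments.  The formula for $H(x) -
H(y)$ is then (\ref{eq:qsf}).

\medskip \noindent {\em Expectiles.}  After we cancel the factor
$|\one(y < x) - \alpha|$, equation (\ref{eq:mr4e}) says that $\Phi =
M$, where $M(x,y) = \int \Phi_\theta(x,y) \, \dd H(\theta)$.  Fix $x$.
The function $\Phi(x,\cdot)$ is $\phi$ minus its tangent at $x$, so it
has the subgradient $\phi'(\cdot) - \phi'(x)$.  For the hinge, whose
subgradient is the step $\one(\theta < \cdot)$, this reads
\[
\Phi_\theta(x,t) - \Phi_\theta(x,s)
\geq (t-s) \left( \one(\theta < s) - \one(\theta < x) \right).
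\]
Integrating against $H$ and using (\ref{eq:def}), we see that
$M(x,\cdot)$ has the subgradient $H(\cdot) - H(x)$.  Both functions
vanish at $x$, so by Lemma 1
\[
\Phi(x,\cdot) = M(x,\cdot)
\quad \Longleftrightarrow \quad
\phi'(\cdot) - \phi'(x) = H(\cdot) - H(x).
\]
Thus (\ref{eq:mr4e}) holds if and only if $\dd H = \dd\phi'$.
Finally, $\myS(x,\cdot) = (1-\alpha) \, \Phi(x,\cdot)$ on
$(-\infty,x)$, so Lemma 1 gives $\partial_2 \myS(x,y) =
(1-\alpha)(H(y) - H(x))$ for $y < x$.  \done

\subsection*{A3 \: Proof of Theorems 2a and 2b}

{\em Quantiles.}  Let $u < v$.  Every $x \in [u,v]$ is an
$\alpha$-quantile of the distribution with mass $\alpha$ at $u$ and
mass $1-\alpha$ at $v$.  By consistency, $\alpha \, \myS(x,u) +
(1-\alpha) \, \myS(x,v)$ is constant in $x \in [u,v]$.  Comparing the
endpoints yields
\begin{equation}  \label{eq:swap}
(1-\alpha) \, \myS(u,v) = \alpha \, \myS(v,u) \qquad (u \leq v).
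\end{equation}
The constant is $\alpha \, \myS(v,u)$, so (\ref{eq:swap}) for the pair
$x \leq v$ gives
\[
\myS(x,u) + \myS(v,x) = \myS(v,u) \qquad (u \leq x \leq v).
\]
Define $g$ by $(1-\alpha) \, g(t) = \myS(t,0)$ for $t \geq 0$ and
$(1-\alpha) \, g(t) = -\myS(0,t)$ for $t < 0$.  The additivity just
shown implies $\myS(v,u) = (1-\alpha)(g(v) - g(u))$ for all $u \leq
v$.  Hence $g \in \cI$, and with (\ref{eq:swap}) we obtain
(\ref{eq:qsf}).  Theorem 1a now applies.

\medskip \noindent {\em Expectiles.}  Let $u < v$, and for $x, t \in
[u,v]$ put
\[
L(x,t) = \frac{v-t}{v-u} \, \frac{\myS(x,u)}{1-\alpha}
       + \frac{t-u}{v-u} \, \frac{\myS(x,v)}{\alpha}.
\]
The distribution with masses proportional to $\alpha(v-t)$ at $u$ and
$(1-\alpha)(t-u)$ at $v$ has $\alpha$-expectile $t$.  Under it, the
expected score of $x$ is $L(x,t)$ times a positive factor that does
not depend on $x$.  Hence $L(x,t) \geq L(t,t)$.  Write $-g(x)$ for the
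slope of the affine function $L(x,\cdot)$, and let $\phi(t) =
-L(t,t)$.  Then
\begin{equation}  \label{eq:Savage}
\phi(t) - \phi(x) - g(x)(t-x) = L(x,t) - L(t,t) \geq 0.
\end{equation}
So $g$ is a subgradient of $\phi$ on $[u,v]$, and it inherits
left-continuity from $\myS$.  Extending $\phi$ linearly, with slope
$g(u)$ to the left of $u$ and slope $g(v)$ to the right of $v$, we
obtain a member of $\cC$.  At $t = u$ and $t = v$, the difference in
(\ref{eq:Savage}) equals $\myS(x,u)/(1-\alpha)$ and
$\myS(x,v)/\alpha$, respectively.  Theorem 1b therefore provides a
finite measure $H_{u,v}$ on $[u,v)$ such that, for $x \in [u,v]$,
\begin{align}
\myS(x,u) & = (1-\alpha) \int_{[u,x)} (\theta - u) \, \dd H_{u,v}(\theta),
\label{eq:left} \\
\myS(x,v) & = \alpha \int_{[x,v)} (v - \theta) \, \dd H_{u,v}(\theta).
\label{eq:right}
\end{align}

These measures are compatible.  Indeed, let $u' < u < v < v'$.  By
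(\ref{eq:right}), the finite measures $(v-\theta) \, \dd H_{u,v}$ and
$(v-\theta) \, \dd H_{u',v}$ agree on each $[x,v) \subseteq [u,v)$,
and hence on all Borel subsets of $[u,v)$.  As $v - \theta > 0$ there,
$H_{u,v} = H_{u',v}$ on $[u,v)$.  In the same way, (\ref{eq:left})
gives $H_{u',v} = H_{u',v'}$ on $(u',v)$.  So $H_{u,v}$ is a
restriction of $H_{u',v'}$, and all the $H_{u,v}$ are restrictions of
one measure $H$ that is finite on bounded sets.

Taking $x = v$ in (\ref{eq:left}) and $x = u$ in (\ref{eq:right})
proves (\ref{eq:mr4e}) off the diagonal, and on the diagonal both
sides vanish.  Lastly, the function $M(0,\cdot)$ of A2 lies in $\cC$
and has subgradient $H(\cdot) - H(0)$.  By Theorem 1b, the member of
$\CE$ that it generates has mixing measure $H$, and so it equals
$\myS$.  \done

\end{document}
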